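\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\FO{{\rm FO}}
\def\proof{\noindent{\it Proof.\ }}
\def\qed{\hfill\rule{4pt}{9pt}\par\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{Unions of compact logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $L$ and $L'$ be extensions of first order logic, and let $L\vee L'$ be
the logic which they generate. Call a logic {\it compact} if every finitely
satisfiable set of its sentences has a model, and {\it countably compact}
if this holds for countable sets. By Lindstr\"om's theorem [3], a countably
compact logic in which every satisfiable sentence has a countable model is
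first order.

Without the condition on countable models there are many compact logics.
Shelah proved compactness for the quantifier ``this order has cofinality
$\omega$'' [8] and for a quantifier over branches of trees [9]. Mekler and
Shelah [6] proved it for quantification over isomorphisms of ordered
fields. These proofs produce very different models, and it is natural to
ask which compact logics can be combined. The problem of unions of compact
logics is due to Makowsky and Shelah. Lipparini gave a partial solution in
[4], from which we take the attribution.

One failure of compactness can be read off from the results just quoted,
and it may be folklore. The tree of decreasing sequences of ordinals below
$\omega^2$ has no cofinal branch. It acquires one in any nonstandard model
whose natural numbers have cofinality $\omega$. So the cofinality
quantifier and the branch quantifier together characterize $(\omega,<)$.
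This example rests on a conflict between two particular quantifiers. It
leaves open whether some proper extension of first order logic can be added
to every compact logic without destroying compactness. We shall prove in
ZFC that there is no such extension.

\begin{theorem}\label{main}
For a logic $L$ the following are equivalent.
\begin{enumerate}
\item $L$ is first order.
\item $L\vee L'$ is compact for every compact logic $L'$.
\item $L\vee L'$ is countably compact for every compact logic $L'$
generated by a single quantifier.
\item There is no compact logic $L'$ such that the class of well-orders is
projective in $L\vee L'$.
\end{enumerate}
\end{theorem}

Thus the behaviour of compactness under unions characterizes first order
logic, with no L\"owenheim--Skolem assumption. We also obtain a proper
class of compact, recursively axiomatizable logics, no two of which lie in
a common countably compact logic.

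In \S 2 we define a logic $L_\lambda$ for each infinite cardinal $\lambda$
and prove that it is compact. Its quantifier says that an inverse system
has a thread after $\lambda$ is made countable. The use of models without
undefinable branches to prove compactness is Shelah's [9]; see also [6].
We build such models from chains of conservative extensions by pressing
down, as Schmerl [7] did for arithmetic.

The main argument is in \S 3. There we show that every proper extension of
first order logic conflicts with $L_\lambda$ for all large $\lambda$. In a
nonstandard model, $L_\lambda$ can bring an isomorphism down from the
forcing extension to the ground model. This step, and the evaluation of the
quantifier in a forcing extension, are the new ingredients. The passage
from $\omega$ to arbitrary well-orders follows an idea of [9].

We use the following conventions. A {\it quantifier} is an
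isomorphism-closed class $K$ of structures for a finite relational
vocabulary $\sigma$. A {\it scheme} $S(\bar z)$ is a list of formulas with
parameter variables $\bar z$, one for a universe and one for each symbol of
$\sigma$. We write $S^M(\bar a)$ for the structure which it defines in $M$
at $\bar a$. For a family $\mathcal K$ of quantifiers, $\FO(\mathcal K)$ is
first order logic closed under the formation of formulas $K[S](\bar z)$,
for $K\in\mathcal K$. Such a formula says that $S(\bar z)$ defines a
nonempty structure belonging to $K$.

By a {\it logic} we mean one of the form $\FO(\mathcal K)$. This covers
every regular logic whose sentences depend on finitely many symbols, and in
particular every compact regular logic (see [2] and [5]). We put
$\FO(\mathcal K)\vee\FO(\mathcal K')=\FO(\mathcal K\cup\mathcal K')$. The
logic $\FO(\mathcal K)$ is {\it first order} if each $K\in\mathcal K$ is
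defined by a first order sentence. A class is {\it projective} in $L$ if it
consists of the reducts, relativized to a unary predicate, of the models of
one $L$-sentence.

\section{Compactness result}

We begin with the objects to which our quantifier applies.

\begin{definition}\rm
A {\it system} consists of a nonempty directed partial order $(D,\leq)$, a
partial order $(T,\sqsubseteq)$ disjoint from $D$, and an order preserving
map $\ell:T\to D$, with the following property. For each $t\in T$ and
$d\leq\ell(t)$ there is exactly one $s\sqsubseteq t$ with $\ell(s)=d$. We
denote this $s$ by $t|d$.

The elements of $T$ are {\it nodes}, and $\ell(t)$ is the {\it level} of
$t$. A {\it thread} is a downward closed set $b\subset T$ which contains
exactly one node $b(d)$ of each level $d\in D$.
\end{definition}

We regard a system as a relational structure on $D\cup T$. It is a first
order condition that a scheme defines a system, and that a given formula
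defines a thread of it. Finitely many nodes of a thread always have an
upper bound in the thread. If $t_0\sqsubseteq t_1\sqsubseteq\cdots$ are
nodes whose levels are cofinal in $D$, then the nodes lying below some
$t_j$ form a thread.

\begin{definition}\rm
Let $\lambda$ be an infinite cardinal, and let $\mathbb C_\lambda$ be the
forcing notion consisting of the finite sequences of ordinals below
$\lambda$. Let $Q_\lambda$ be the class of systems $S$ such that
$\mathbb C_\lambda$ forces that $S$ has a thread. We put
$L_\lambda=\FO(Q_\lambda)$.
\end{definition}

\begin{remark}\rm
We write $V[G]$ for a generic extension by $\mathbb C_\lambda$. As usual,
arguments about $V[G]$ abbreviate arguments about the forcing relation. We
need three standard facts.
\begin{enumerate}
\item In $V[G]$, both $\lambda$ and $\mathbb C_\lambda$ are countable.
\item Every regular cardinal above $\lambda$ remains a regular cardinal in
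$V[G]$.
\item $\mathbb C_\lambda$ is weakly homogeneous. Hence a system $S\in V$
belongs to $Q_\lambda$ if and only if it has a thread in $V[G]$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{compact}
Each $L_\lambda$ is compact. Whether a set of sentences is satisfiable does
not depend on $\lambda$. In a recursive vocabulary, the valid sentences are
recursively enumerable.
\end{theorem}

We shall deduce this from a translation into first order logic. Fix a
vocabulary $\tau$. We enlarge it in $\omega$ steps to a vocabulary
$\tau^+$. At each step we add the following symbols for all first order
formulas and first order schemes of the vocabulary obtained so far, unless
they were added earlier:
\begin{itemize}
\item a Skolem function for each existential formula;
\item predicates $q_S(\bar z)$ and $b_S(x,\bar z)$ for each scheme
$S(\bar z)$ in the vocabulary of systems;
\item a predicate $u_{S,\varphi}(\bar z,\bar y)$ for each such scheme and
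each formula $\varphi(x,\bar y)$.
\end{itemize}
Let $\Theta$ be the first order $\tau^+$-theory consisting of the universal
closures of the following statements.
\begin{description}
\item{(a)} The Skolem axioms.
\item{(b)} If $q_S(\bar z)$, then $S(\bar z)$ is a system and
$b_S(x,\bar z)$ defines a thread of it.
\item{(c)} For each formula $\psi(x,\bar y)$: if $S(\bar z)$ is a system
and $\psi(x,\bar y)$ defines a thread of it, then $q_S(\bar z)$.
\item{(d)} For all formulas $\varphi_1,\dots,\varphi_n$: if $S(\bar z)$ is
a system and $d$ is one of its levels, then it has a level $x\geq d$ such
that
$$
\bigwedge_{i=1}^n\bigl[\varphi_i(x,\bar y_i)\leftrightarrow
u_{S,\varphi_i}(\bar z,\bar y_i)\bigr].
$$
\end{description}
For an $L_\lambda$-formula $\varphi$ of vocabulary $\tau$, we define a
first order formula $\varphi^\#$ by recursion. The translation fixes atomic
formulas, commutes with the first order operations, and sends
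$Q_\lambda[S](\bar z)$ to $q_{S^\#}(\bar z)$.

\begin{proposition}\label{translation}
A set $\Sigma$ of $L_\lambda$-sentences of vocabulary $\tau$ has a model if
and only if $\Theta\cup\Sigma^\#$ is consistent.
\end{proposition}

Neither $\Theta$ nor the translation depends on $\lambda$, and $\Theta$ is
recursively enumerable when $\tau$ is recursive. So Theorem \ref{compact}
follows at once. We divide the proof of the proposition into three claims.

\begin{claim}\label{sound}
If $\Sigma$ has a model, then $\Theta\cup\Sigma^\#$ is consistent.
\end{claim}

\proof
Let $M\in V$ be a model of $\Sigma$. Working in $V[G]$, we expand $M$ to
$\tau^+$ step by step, choosing Skolem functions as usual. Let
$q_S(\bar a)$ hold just when $S^M(\bar a)$ is a system with a thread in
$V[G]$. In that case let $b_S(x,\bar a)$ define one such thread.

For each system $S^M(\bar a)$, fix an ultrafilter on its set of levels
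which contains every cone $\{x:x\geq d\}$. This is possible because the
levels are directed. Let $u_{S,\varphi}(\bar a,\bar c)$ hold just when
$\varphi(x,\bar c)$ is true for almost all levels $x$. The expansion
satisfies $\Theta$.

By induction on $\varphi$, the relation which $\varphi$ defines in $M$,
computed in $V$, is the relation which $\varphi^\#$ defines in the
expansion. Indeed, at a quantifier step the structure in question belongs
to $V$ by the induction hypothesis. So it is in $Q_\lambda$ exactly when it
is a system with a thread in $V[G]$.

Thus $\Theta\cup\Sigma^\#$ has a model in $V[G]$. Since proofs are finite,
it is consistent in $V$.
\qed

For the converse, suppose that $\Theta\cup\Sigma^\#$ is consistent. Put
$\mu=|\tau|+\lambda$ and $\kappa=\mu^+$. Until the end of this section,
``definable'' means first order definable in $\tau^+$ with parameters.
Recall that an elementary extension $M'\succ M$ is {\it conservative} if
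the trace on $M$ of every relation definable in $M'$ is definable in $M$.

\begin{claim}\label{chain}
There is a continuous elementary chain
$\langle M_\alpha:\alpha<\kappa\rangle$ of models of
$\Theta\cup\Sigma^\#$, with union $M$, such that
\begin{enumerate}
\item $|M_\alpha|\leq\mu$;
\item $M$ is conservative over each $M_\alpha$;
\item for each system $S^M(\bar a)$ and each $\alpha<\kappa$, some level of
the system is above all of its levels which lie in $M_\alpha$.
\end{enumerate}
\end{claim}

\proof
Let $M_0$ be a model of cardinality at most $\mu$, and take unions at limit
stages. At a successor stage we treat one pair $(S,\bar a)$ such that
$\bar a\in M_\alpha$ and $S^{M_\alpha}(\bar a)$ is a system. By the usual
bookkeeping, we can arrange that every such pair arising in the
construction is treated at unboundedly many stages.

Let $p(x)$ say that $x$ is a level of this system above all levels in
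$M_\alpha$. For each formula $\varphi$ and each $\bar c\in M_\alpha$, let
$p$ also contain $\varphi(x,\bar c)$ or its negation, according as
$u_{S,\varphi}(\bar a,\bar c)$ holds or fails in $M_\alpha$. By (d) and
directedness, $p$ is finitely satisfiable. Realize it by an element $e$,
and let $M_{\alpha+1}$ be the Skolem hull of $M_\alpha\cup\{e\}$. This
gives 1 and 3.

Any tuple from $M_{\alpha+1}$ has the form $\bar t(e,\bar m)$, with terms
$\bar t$ and $\bar m\in M_\alpha$. Given a formula $\psi$, let
$\varphi(x,\bar y,\bar w)$ be $\psi(\bar y,\bar t(x,\bar w))$. The trace of
$\psi(\bar y,\bar t(e,\bar m))$ on $M_\alpha$ is defined by
$u_{S,\varphi}(\bar a,\bar y,\bar m)$. So $M_{\alpha+1}$ is conservative
over $M_\alpha$. Conservativity is transitive, and it passes to unions of
elementary chains because a formula has only finitely many parameters. This
gives 2.
\qed

\begin{claim}\label{definable}
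Every thread in $V[G]$ of a system $S^M(\bar a)$ is definable in $M$.
\end{claim}

\proof
We work in $V[G]$, where $\kappa$ is still regular and uncountable. Let $b$
be a thread, and let $\delta<\kappa$ be a limit ordinal with
$\bar a\in M_\delta$. Choose a level $e$ above all levels in $M_\delta$. If
$s\in M_\delta$ is a node, then $\ell(s)\in M_\delta$, and therefore
$$
s\in b \quad\Longleftrightarrow\quad s\sqsubseteq b(e).
$$
By conservativity, $b\cap M_\delta$ is defined in $M_\delta$ by some
formula $\psi_\delta(x,\bar c_\delta)$. By continuity,
$\bar c_\delta\in M_{h(\delta)}$ for some $h(\delta)<\delta$.

By Fodor's lemma, $h$ has a constant value $\alpha$ on a stationary set.
There are fewer than $\kappa$ formulas with parameters in $M_\alpha$. Hence
a single formula $\psi(x,\bar c)$ defines $b\cap M_\delta$ in $M_\delta$
for unboundedly many $\delta$. Since the chain is elementary,
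$\psi(x,\bar c)$ defines $b$ in $M$.
\qed

\noindent{\it Proof of Proposition \ref{translation}:}
Claim \ref{sound} is one direction. For the other, take $M$ from Claim
\ref{chain}. If $M\models q_S(\bar a)$, then $S^M(\bar a)$ is a system with
a thread by (b), so it belongs to $Q_\lambda$. Conversely, if
$S^M(\bar a)\in Q_\lambda$, then it has a definable thread by Claim
\ref{definable}, so $M\models q_S(\bar a)$ by (c). By induction, $\varphi$
and $\varphi^\#$ define the same relation in $M$ for every $\varphi$. Hence
the $\tau$-reduct of $M$ is a model of $\Sigma$.
\qed

\section{Incompactness result}

Theorem \ref{main} will follow from a more precise statement, in which the
two logics contribute only one sentence each.

\begin{theorem}\label{incompact}
Let $K$ be a quantifier which is not first order definable. For all
sufficiently large $\lambda$ there are a sentence $\rho$ of $\FO(K)$ and a
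sentence $\rho'$ of $L_\lambda$ such that the relativized reducts
$(X,\prec)$ of the models of $\rho\wedge\rho'$ are exactly the well-orders.
\end{theorem}

Let $\sigma$ be the vocabulary of $K$. All our sentences contain a unary
predicate $N$ and a binary predicate $<$, and they include the following
axiom: $(N,<)$ is a linear order with a first element, in which every
element has an immediate successor and every element but the first has an
immediate predecessor. If such an order is not isomorphic to $\omega$, we
call it {\it nonstandard}. It then has an element $k$ such that $k-j$
exists for every $j\in\omega$.

The sentences will speak only about parts of the universe named by unary
predicates, so we may always add further elements to a model.

\begin{definition}\rm
A sentence {\it pins down} $\omega$ if it has a model, and
$(N,<)\cong(\omega,<)$ in each of its models.
\end{definition}

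Recall that two structures are {\it partially isomorphic} if there is a
nonempty family of partial isomorphisms between them with the
back-and-forth property. Countable partially isomorphic structures are
isomorphic. The first case below is Lindstr\"om's argument [3] (see also
Barwise [1]), which we include for completeness.

\begin{proposition}\label{karp}
If $K$ is closed under partial isomorphism and is not first order
definable, then some sentence of $\FO(K)$ pins down $\omega$.
\end{proposition}

\proof
Up to equivalence there are only finitely many $\sigma$-sentences of each
quantifier rank. So for each $n\in\omega$ there are $A_n\in K$ and
$B_n\notin K$ which agree on all sentences of rank at most $n$. By
Fra\"\i ss\'e's theorem there are nonempty sets $J_{n,0},\dots,J_{n,n}$ of
partial isomorphisms from $A_n$ to $B_n$ with the following property: for
$k<n$, each member of $J_{n,k+1}$ extends to a member of $J_{n,k}$ whose
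domain or range contains any prescribed element of $A_n$ or $B_n$.

Place disjoint copies of these objects in one structure with $N=\omega$.
Use relations for $x\in A_n$, $x\in B_n$, $p\in J_{n,k}$ and $(x,y)\in p$.
One sentence of $\FO(K)$ says, for all $n\in N$, that $A_n\in K$, that
$B_n$ is nonempty and not in $K$, and that the sets $J_{n,k}$ have the
stated properties.

Suppose that $N$ is nonstandard in a model of this sentence. Choose $n$
such that all $n-j$ exist. Then $\bigcup_{j\in\omega}J_{n,n-j}$ has the
back-and-forth property, so $A_n$ and $B_n$ are partially isomorphic. This
contradicts the assumption on $K$.
\qed

The remaining case is the one which occurs for compact logics.

\begin{proposition}\label{collapse}
Let $A\in K$ and $B\notin K$ be $\sigma$-structures of cardinality at most
$\lambda$ which are isomorphic in $V[G]$. Then the conjunction of a
sentence of $\FO(K)$ and a sentence of $L_\lambda$ pins down $\omega$.
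\end{proposition}

We first describe a model $M_*$ of the sentence. It contains disjoint
copies of $A$, $B$ and $(N,<)=(\omega,<)$, together with two systems
$\mathcal W$ and $\mathcal S$.

\medbreak
The levels of $\mathcal W$ are the elements of $N$. Its nodes are the
strictly decreasing finite sequences of ordinals below $\omega^2$, ordered
by extension. The level of a node is its length. Let $H(t,k)$ mean that
every term of $t$ is at least $\omega\cdot k$. The following first order
statements hold.
\begin{description}
\item{(W1)} $\mathcal W$ is a system with set of levels $(N,\leq)$, and for
each $k\in N$ some node $t$ satisfies $H(t,k)$.
\item{(W2)} If $H(t,k+1)$ and $n\in N$, then $H(t',k)$ for some
$t'\sqsupseteq t$ of level at least $n$.
\end{description}
For (W2), append the terms $\omega\cdot k+n,\dots,\omega\cdot k+1$ to $t$.
There is no infinite decreasing sequence of ordinals in $V[G]$, so
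$\mathcal W\notin Q_\lambda$.

\medbreak
Put $I=A\cup B\cup N$. The levels of $\mathcal S$ form the set $D$ of
finite subsets of $I$, ordered by inclusion. A node of level $d$ is a
triple $t=(g_t,r_t,c_t)$ of functions
$$
g_t:d\cap(A\cup B)\to A\cup B,\qquad r_t:d\to N,\qquad c_t:d\cap N\to D
$$
satisfying (S3) and (S4) below. Nodes are ordered by extension of all three
functions. We put into $M_*$ the membership relation between $I$ and $D$,
and ternary relations for the graphs of $g_t$, $r_t$ and $c_t$. The
following first order statements hold.
\begin{description}
\item{(S1)} $\mathcal S$ is a system with set of levels $D$. We have
$d\leq e$ if and only if every member of $d$ is a member of $e$. Each
$i\in I$ is a member of some level.
\item{(S2)} For a node $t$ of level $d$, the functions $g_t,r_t,c_t$ have
the domains and codomains displayed above. If $s\sqsubseteq t$, they extend
$g_s,r_s,c_s$.
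\item{(S3)} The function $g_t$ sends elements of $A$ to $B$ and elements of
$B$ to $A$, and
$$
F_t=\{(x,y)\in A\times B: g_t(x)=y \text{ or } g_t(y)=x\}
$$
is a partial $\sigma$-isomorphism.
\item{(S4)} If $r_t(i)\leq n$ and $c_t(n)$ is defined, then $i$ is a member
of $c_t(n)$.
\item{(S5)} The range of each $r_t$ is bounded in $N$.
\end{description}
In $V[G]$ there are an isomorphism $f:A\to B$ and a bijection
$r:I\to\omega$. Put $g=f\cup f^{-1}$ and $c(n)=\{i:r(i)\leq n\}$. The
restrictions of $(g,r,c)$ to the levels are finite, so they lie in $V$, and
they form a thread. Hence $\mathcal S\in Q_\lambda$.

\medbreak
Let $\rho_0$ be the $\FO(K)$-sentence which says that $A\in K$ and
$B\notin K$. Let $\rho_0'$ be the $L_\lambda$-sentence consisting of the
order axiom for $N$, the disjointness of $A$, $B$ and $N$, the statements
(W1), (W2) and (S1)--(S5), and
$$
Q_\lambda[\mathcal S]\ \wedge\ \neg Q_\lambda[\mathcal W].
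$$
We have seen that $M_*\models\rho_0\wedge\rho_0'$.

Now let $M\in V$ be any model of $\rho_0\wedge\rho_0'$, and suppose that
its order $N$ is nonstandard. In the next three claims all symbols are
interpreted in $M$.

\begin{claim}\label{bounded}
In $V[G]$, every countable subset of $N$ is bounded.
\end{claim}

\proof
Otherwise there is in $V[G]$ a sequence $\langle n_j:j\in\omega\rangle$
cofinal in $N$. Choose $k\in N$ such that $k-j$ exists for all
$j\in\omega$. By (W1) there is $t_0$ with $H(t_0,k)$. By (W2) we can choose
$t_{j+1}\sqsupseteq t_j$ of level at least $n_j$ with $H(t_{j+1},k-j-1)$.
These nodes determine a thread of $\mathcal W$ in $V[G]$, contrary to
$\mathcal W\notin Q_\lambda$.
\qed

Since $\mathcal S\in Q_\lambda$, we can fix a thread $b\in V[G]$ of
$\mathcal S$. By (S1) and (S2), the unions
$$
r=\bigcup_{t\in b}r_t,\qquad c=\bigcup_{t\in b}c_t
$$
are total functions $I\to N$ and $N\to D$.

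\begin{claim}\label{directed}
In $V[G]$, every countable subset of $D$ has an upper bound.
\end{claim}

\proof
First note that $r(i)\leq n$ implies that $i$ is a member of $c(n)$. To see
this, apply (S4) to a node of $b$ whose level contains both $i$ and $n$.

Let $d_j\in D$ for $j\in\omega$. Applying (S5) to $b(d_j)$, we find
$n_j\in N$ which bounds $r$ on the members of $d_j$. By Claim
\ref{bounded}, some $n\in N$ is above all the $n_j$. Then every member of
every $d_j$ is a member of $c(n)$. By (S1), $d_j\leq c(n)$ for all $j$.
\qed

The next claim is the familiar argument that small forcing adds no long
branches.

\begin{claim}\label{descent}
The thread $b$ belongs to $V$.
\end{claim}

\proof
Let $\dot b$ be a name for $b$. For $p\in G$, put
$$
D_p=\{d\in D: p \text{ decides the value of } \dot b(d)\}.
$$
Each $D_p$ belongs to $V$, and $D=\bigcup_{p\in G}D_p$.

Suppose that no $D_p$ is cofinal in $D$. For each $p\in G$, choose $d_p$
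with no element of $D_p$ above it. Since $G$ is countable in $V[G]$, Claim
\ref{directed} gives an upper bound $e$ of all the $d_p$. But $e\in D_p$
for some $p\in G$, which is a contradiction.

So some $D_p$ with $p\in G$ is cofinal. The restriction of $e\mapsto b(e)$
to $D_p$ can be computed in $V$ from $p$ and $\dot b$. It determines $b$,
because $b(d)=b(e)|d$ whenever $d\leq e$.
\qed

\noindent{\it Proof of Proposition \ref{collapse}:}
By Claim \ref{descent}, the relation $F=\bigcup_{t\in b}F_t$ belongs to
$V$. Any finitely many of its pairs lie in a single $F_t$, so it is a
partial isomorphism by (S3). By (S1) and (S2), its domain is $A$ and its
range is $B$. Thus the structures $A$ and $B$ of $M$ are isomorphic in $V$.
This contradicts $M\models\rho_0$, since $K$ is closed under isomorphism.
Hence $N$ cannot be nonstandard, and $\rho_0\wedge\rho_0'$ pins down
$\omega$.
\qed

It remains to pass from $\omega$ to arbitrary well-orders.

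\begin{proposition}\label{wellorder}
If the conjunction of a sentence of $\FO(K)$ and a sentence of $L_\lambda$
pins down $\omega$ as above, then the conclusion of Theorem \ref{incompact}
holds for $\lambda$.
\end{proposition}

\proof
Add new symbols for a linear order $(X,\prec)$, for a system $\mathcal R$
with set of levels $(N,\leq)$, and for a relation which labels nodes of
$\mathcal R$ by elements of $X$. Add to the $L_\lambda$-sentence the axioms
for the order and the system, together with the following statements.
\begin{description}
\item{(R1)} Each element of $X$ labels some node.
\item{(R2)} If $y$ labels $t$ and $x\prec y$, then $x$ labels some
$t'\sqsupseteq t$ of strictly higher level.
\item{(R3)} $\neg Q_\lambda[\mathcal R]$.
\end{description}
In a model of the new conjunction, $N$ has order type $\omega$. By (R1) and
(R2), an infinite descending sequence in $X$ would give a chain of nodes
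with cofinal levels. This would give a thread, contrary to (R3). So
$(X,\prec)$ is a well-order.

Conversely, let a well-order $(X,\prec)$ be given. Adjoin it to a model of
the old conjunction. Let the nodes of $\mathcal R$ be the decreasing finite
sequences from $X$, each nonempty one labelled by its last term. Then (R1)
and (R2) hold. So does (R3), because $X$ remains well-ordered in $V[G]$.
\qed

\noindent{\it Proof of Theorem \ref{incompact}:}
If $K$ is closed under partial isomorphism, apply Propositions \ref{karp}
and \ref{wellorder}, with any $\lambda$. Otherwise there are partially
isomorphic structures $A\in K$ and $B\notin K$. Let
$\lambda\geq|A|+|B|+\aleph_0$. In $V[G]$ both structures are countable and
still partially isomorphic, so they are isomorphic. Now apply Propositions
\ref{collapse} and \ref{wellorder}.
\qed

\noindent{\it Proof of Theorem \ref{main}:}
Clearly 1 implies 2, and 2 implies 3. The class of well-orders is not
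projective in any countably compact logic, since a defining sentence
together with $c_0\succ c_1\succ\cdots$ would be finitely satisfiable but
not satisfiable. So 2 implies 4.

If 1 fails, some quantifier $K$ of $L$ is not first order definable. Choose
$\lambda$ by Theorem \ref{incompact}. By Theorem \ref{compact}, $L_\lambda$
is a compact logic, and it is generated by one quantifier. The class of
well-orders is projective in $L\vee L_\lambda$, so both 3 and 4 fail.
\qed

Since Theorem \ref{incompact} holds for all large $\lambda$, a single logic
can serve for many at once.

\begin{corollary}
Let $\{L^i:i\in J\}$ be a set of logics, none of which is first order.
There is a compact logic $L'$ such that no $L^i\vee L'$ is countably
compact.
\end{corollary}

Finally, the logics $L_\lambda$ conflict with one another, although they
all have the same syntax and the same satisfiable theories.

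\begin{corollary}
For infinite cardinals $\lambda<\mu$, the class of well-orders is
projective in $L_\lambda\vee L_\mu$. Hence there is a proper class of
compact, recursively axiomatizable logics, no two of which are contained in
a common countably compact logic.
\end{corollary}

\proof
For a set $Y$, let $\mathcal I(Y)$ be the following system. Its levels are
the finite subsets of $Y$, its nodes of level $d$ are the injections
$d\to\omega$, and nodes are ordered by extension. Its threads correspond to
the injections $Y\to\omega$. Hence $\mathcal I(\omega)\in Q_\lambda$, while
$\mathcal I(\lambda^+)\notin Q_\lambda$ because $\mathbb C_\lambda$
preserves $\lambda^+$.

Both systems have cardinality at most $\mu$, and they become isomorphic
after forcing with $\mathbb C_\mu$. Apply Propositions \ref{collapse} and
\ref{wellorder} with $K=Q_\lambda$ and with $\mu$ in place of $\lambda$.
The last assertion now follows from Theorem \ref{compact}.
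\qed

\begin{center}
{\bf References.}
\end{center}

[1] K. J. Barwise, Axioms for abstract model theory, Annals of Mathematical
Logic 7 (1974), pp. 221-265.

[2] H.-D. Ebbinghaus, Extended logics: the general framework, in
Model-Theoretic Logics (J. Barwise and S. Feferman, eds.), Springer, 1985,
Chapter II.

[3] P. Lindstr\"om, On extensions of elementary logic, Theoria 35 (1969),
pp. 1-11.

[4] P. Lipparini, Limit ultrapowers and abstract logics, Journal of
Symbolic Logic 52 (1987), pp. 437-454.

[5] J. A. Makowsky and S. Shelah, Positive results in abstract model
theory: a theory of compact logics, Annals of Pure and Applied Logic 25
(1983), pp. 263-299.

[6] A. H. Mekler and S. Shelah, Some compact logics -- results in ZFC,
Annals of Mathematics 137 (1993), pp. 221-248.

[7] J. H. Schmerl, Recursively saturated, rather classless models of Peano
arithmetic, in Logic Year 1979-80, Lecture Notes in Mathematics 859,
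Springer, 1981, pp. 268-282.

[8] S. Shelah, Generalized quantifiers and compact logic, Transactions of
the American Mathematical Society 204 (1975), pp. 342-364.

[9] S. Shelah, Models with second-order properties II. Trees with no
undefined branches, Annals of Mathematical Logic 14 (1978), pp. 73-87.

\end{document}
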